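\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bbf}{\mathbb F}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}
\title[Minimal realizations and small modular representations]{Minimal realizations and small modular representations of basic Lie superalgebras}
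\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50; Secondary 17B10, 17B35}
\keywords{Basic Lie superalgebras, minimal nilpotent elements, super Kac--Weisfeiler property, minimal realizations}

\begin{abstract}
Let $\chi$ be a minimal nilpotent $p$-character of a basic Lie superalgebra $\fg$. We give a short proof of the theorem of Zeng and Shu that $U_\chi(\fg)$ has an irreducible module whose dimension is the super Kac--Weisfeiler bound. The proof constructs a homomorphism from $U_\chi(\fg)$ onto a matrix algebra over a Clifford algebra. It uses no $W$-superalgebras and does not need $p\gg0$. We also show that the statement requires exactly one exception, namely $D(2,1;\alpha)$ with $\alpha$ outside the prime field.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main result of Zeng and Shu in \cite{ZS2} is the existence of modules of the smallest conceivable dimension for basic Lie superalgebras with minimal nilpotent $p$-characters. The purpose of this paper is to prove it by an elementary argument carried out directly in characteristic $p$.

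\subsection{}
For the Lie algebra of a reductive group, under the standard hypotheses, Premet \cite{P1} proved the Kac--Weisfeiler conjecture: a module with $p$-character $\chi$ has dimension divisible by $p^{d/2}$, where $d$ is the dimension of the coadjoint orbit of $\chi$. Modules of dimension exactly $p^{d/2}$ were later obtained from one-dimensional representations of finite $W$-algebras; see \cite{P3} and \cite{PT}.

Now let $\fg_\bbk$ be a basic Lie superalgebra over $\bbk=\overline{\bbf}_p$, let $e$ be an even nilpotent element, and put $\chi=(e,\cdot)$. Write $d_0$ and $d_1$ for the even and odd codimensions of the centralizer of $e$. Wang and Zhao \cite{WZ} proved that the dimension of a finite-dimensional module over the reduced enveloping algebra $U_\chi(\fg_\bbk)$ is a multiple of
\begin{equation}\label{bound}
p^{d_0/2}\,2^{\lceil d_1/2\rceil}.
\end{equation}

\subsection{}
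Theorem 1.4 of \cite{ZS2} asserts that \eqref{bound} is the dimension of an irreducible module when $e$ is minimal and $p\gg0$. Its proof follows Premet's treatment of Lie algebras in \cite{P2} and \cite{P3}. One first establishes a PBW theorem for the refined $W$-superalgebra $W'_\chi$ over $\bbc$. A long commutator calculation, together with the tables of minimal gradings in \cite{KRW}, then gives a presentation of $W'_\chi$, from which a one-dimensional representation is read off. Finally, the main theorem of \cite{ZS1} for nilpotent characters transfers this representation to large characteristic.

\subsection{}
We use none of these steps, and obtain the following sharp form of the theorem.

\begin{theorem}\label{main}
Let $\fg_\bbk$ be a basic Lie superalgebra over $\bbk$, with $p$ any prime allowed in \S\ref{basic}. Let $\chi=(e,\cdot)$ for a minimal nilpotent element $e$.
\begin{itemize}
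\item[(1)] Unless $\fg_\bbk=D(2,1;\alpha)$ with $\alpha\notin\bbf_p$, the algebra $U_\chi(\fg_\bbk)$ has an irreducible module of dimension $p^{d_0/2}2^{\lceil d_1/2\rceil}$.
\item[(2)] If $\fg_\bbk=D(2,1;\alpha)$ with $\alpha\notin\bbf_p$, it has no module of this dimension.
\end{itemize}
\end{theorem}

The exception is not recorded in \cite{ZS2}, where the parameter may be the reduction of an algebraic number. It does not disappear for large $p$: take $\alpha=\sqrt2$ and $p\equiv\pm3\pmod 8$. Thus part (1) proves \cite[Theorem 1.4]{ZS2} in every case in which it is true, and removes the hypothesis $p\gg0$.

The same argument recovers the accompanying result over $\bbc$, that is, the minimal case of Conjectures 1.1 and 4.2 in \cite{ZS2}. It is not needed for Theorem \ref{main}. The definitions are recalled in \S\ref{complex}.

\begin{theorem}\label{mainC}
Let $e$ be a minimal nilpotent element of a complex basic Lie superalgebra $\fg$. Then $W'_\chi$ has a one-dimensional module. The finite $W$-superalgebra $U(\fg,e)$ has an irreducible module of dimension one if $d_1$ is even, and of dimension two if $d_1$ is odd.
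\end{theorem}

\subsection{}
Here is the idea. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, and let $\fb$ be spanned by $h$ and the Heisenberg superalgebra $\fn=\fg(-1)\oplus\fg(-2)$. The irreducible modules of $D=U_\chi(\fb)$ have dimension \eqref{bound}, so it suffices to map $U_\chi(\fg)$ onto $D$. Semisimplicity gives a $\fb$-equivariant linear map $\fg\to D$ for free. Its failure to preserve brackets lies, degree by degree, in the centralizer of $\fn$, which is spanned by the powers of $f$. Most of the obstructions therefore vanish for reasons of weight. After one constant is adjusted, the rest vanish because $[e,f]\ne0$.

Realizing a complex simple Lie algebra in a localization of $U(\fb)$ is an idea of Joseph \cite{J1}, \cite{J2}. The relation between localization at $f$ and the minimal $W$-algebra is due to Premet \cite{P2}; see also the recent paper of Liu \cite{L}. G\"unaydin and Pavlyk \cite{GP} found explicit minimal realizations, including ones for superalgebras with $\fg(-1)$ purely odd, and they too fix an additive constant in the image of $e$. Joseph ideals for $\mathfrak{osp}(m|2n)$ and $\mathfrak{sl}(m|n)$ were constructed in \cite{CSS} and \cite{BC}. What we add is a uniform existence proof that needs no formulas for the positive part of $\fg$, and the determination of the resulting $p$-character.

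\subsection{}
Section \ref{prelim} fixes the setting and describes $D$. The realization is constructed in \S\ref{realization}, and Theorem \ref{main} is proved in \S\ref{small}. Section \ref{complex} treats the complex case.

\subsection{}
Modules, brackets and centralizers are taken in the super sense, and $\dim$ is the total dimension. We write $\lceil a\rceil$ for the least integer not smaller than $a$; this number is denoted by $\lfloor a\rfloor$ in \cite{ZS2}.

\section{Preliminaries}\label{prelim}
In this section we collect the standard facts that we use. General references are \cite{M} and \cite[\S2]{WZ}.

\subsection{Basic Lie superalgebras}\label{basic}
As in \cite[Table 1]{ZS2}, the basic Lie superalgebras over $\bbk$ are the following, with nonzero odd part:
\begin{itemize}
\item $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $p\nmid m-n$, and $\mathfrak{osp}(m|2n)$, for $p>2$;
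\item $D(2,1;\alpha)$ with $\alpha\ne0,-1$, for $p>3$;
\item $F(4)$ and $G(3)$, for $p>15$.
\end{itemize}
Each is restricted and has a nondegenerate even supersymmetric invariant form $(\cdot,\cdot)$. The algebra $U_\chi(\fg_\bbk)$ is the quotient of $U(\fg_\bbk)$ by the relations $x^p-x^{[p]}=\chi(x)^p$ for even $x$. The elements $x^p-x^{[p]}$ are central and depend $p$-semilinearly on $x$, so it is enough to impose these relations on a basis.

Put $\bbf=\bbk$ if $\fg_\bbk=D(2,1;\alpha)$ with $\alpha\notin\bbf_p$, and put $\bbf=\bbf_p$ in all other cases. Let $\fg$ be the standard split $\bbf$-form of $\fg_\bbk$. It is graded by the root lattice $Q$ of the corresponding complex type, a free abelian group of finite rank:
\[
\fg=\ft\oplus\bigoplus_{\gamma\in\Phi}\fg_\gamma,\qquad \dim\fg_\gamma=1 .
\]
An element $t$ of the Cartan subalgebra $\ft$ acts on $\fg_\gamma$ by a scalar $\gamma(t)$ which is additive in $\gamma\in Q$. Even root vectors satisfy $x^{[p]}=0$, and $\ft$ has a basis of elements with $t^{[p]}=t$. Everything below also applies to $\mathfrak{psl}(n|n)$, $n\geqslant2$, graded by the root lattice of $\mathfrak{gl}(n|n)$.

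\subsection{Minimal nilpotent elements}\label{minimal}
Up to conjugacy, a minimal nilpotent element is a root vector $e\in\fg_\theta$, where $\theta$ is an even root whose coroot defines a grading of the shape
\[
\fg=\fg(-2)\oplus\fg(-1)\oplus\fg(0)\oplus\fg(1)\oplus\fg(2),\qquad \fg(2)=\bbf e,\quad \fg(-2)=\bbf f;
\]
see \cite[\S5.2.1]{ZS2}, and also Remark \ref{so3}. Here $(e,h,f)$ is an $\mathfrak{sl}_2$-triple and $\fg_\gamma\subset\fg(i)$ for $i=\langle\gamma,\theta^\vee\rangle\in\bbz$. We call this integer the \emph{level} of $\gamma$. The root $\theta$ has level $2$, and $h$ acts on $\fg(i)$ by $i$.

The function $\chi$ vanishes on $\ft$ and on all root spaces except $\fg_{-\theta}$. The automorphisms of $\fg_\bbk$ acting by $c^i$ in level $i$ rescale $\chi$ arbitrarily, so we may assume that $\chi(f)=1$. Set
\[
V=\fg(-1),\qquad \fn=V\oplus\bbf f,\qquad \fb=\bbf h\oplus\fn,\qquad
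\fg^\natural=\{a\in\fg(0)\mid [a,f]=0\}.
\]
Then $\fg(\leqslant0)=\fg^\natural\oplus\fb$, and $\fg^\natural$ is spanned by $\ft\cap\fg^\natural$ and the root vectors of level $0$. We have $V\neq0$, since $e,h,f$ do not span an ideal.

The maps $\ad e:V\to\fg(1)$ and $\ad f:\fg(1)\to V$ are mutually inverse, and $(\cdot,\cdot)$ pairs these two spaces perfectly. By invariance, the brackets $V\times V\to\bbf f$ and $\fg(1)\times\fg(1)\to\bbf e$ are nondegenerate. Hence the roots of level $\pm1$ are matched by the involution $\gamma\mapsto\pm\theta-\gamma$, and two root vectors of this level have nonzero bracket exactly when their roots are matched. A root matched with itself is odd. We write
\[
[z,z']=\langle z,z'\rangle f\quad(z,z'\in V),\qquad s=\dim V_{\bar0},\qquad r=\dim V_{\bar1}.
\]
The image of $\ad e$ is $\bbf h\oplus\fg(1)\oplus\bbf e$, so $d_0=s+2$ and $d_1=r$.

\subsection{The algebra $D$}
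Let $U=U_\chi(\fg)$, and let $D=U_\chi(\fb)\subset U$. In these algebras $f^p=1$. The defining relations are homogeneous for the group
\[
\Gamma=Q/\bbz p\theta,
\]
so $U$ and $D$ are $\Gamma$-graded. A linear map will be called \emph{graded} if it preserves parity and $\Gamma$-degree. Let $\Cl_r$ be the Clifford superalgebra of a nondegenerate form on $\bbk^r$.

\begin{lemma}\label{D}
\begin{itemize}
\item[(1)] $D\otimes_\bbf\bbk\cong\Mat_{p^{s/2+1}}(\bbk)\otimes\Cl_r$. In particular, the irreducible $D\otimes_\bbf\bbk$-modules have dimension \eqref{bound}, and the ordinary algebra $D\otimes_\bbf D^{\mathrm{op}}$ is semisimple.
\item[(2)] The centralizer of $\fn$ in $D$ is spanned by the powers of $f$. The centralizer of $\fb$ is $\bbf$.
\end{itemize}
\end{lemma}

\begin{proof}
We may extend scalars to $\bbk$. For $z\in V$ put $\hat z=f^{(p-1)/2}z$. These elements commute with $f$ and $h$, and $[\hat z,\hat z']=\langle z,z'\rangle$. Choose a symplectic basis of $V_{\bar0}$ consisting of root vectors. Each of its $s/2$ pairs gives elements $x,y\in D$ with
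\[
[x,y]=1,\quad x^p=y^p=0;\qquad\text{moreover}\qquad [h,f]=-2f,\quad h^p=h,\quad f^p=1.
\]
Either set of relations defines $\Mat_p(\bbk)$. Indeed, the algebra so defined is spanned by $p^2$ monomials and acts irreducibly on $\bbk[y]/(y^p)$, respectively on $\bbk[f]/(f^p-1)$. The odd $\hat z$ satisfy the Clifford relations. We get a surjection
\[
\Mat_p(\bbk)\otimes\bigl(\Mat_{p^{s/2}}(\bbk)\otimes\Cl_r\bigr)\longrightarrow D,
\]
which is bijective because $\dim D=p^{s+2}2^r$ by the PBW theorem. Now (1) follows, since $\Cl_r$ is a product of one or two matrix algebras and its irreducible supermodules have dimension $2^{\lceil r/2\rceil}$.

An element centralizing $\fn$ centralizes all $\hat z$. The factor in parentheses has supercentre $\bbk$, so the element lies in the first factor. There the minimal polynomial of $f$ has degree $p$, so the centralizer of $f$ is $\bbk[f]$. The centralizer of $f$ and $h$ together is $\bbk$.
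\end{proof}

The next lemma is the usual oscillator representation. The differences $a-\mu(a)$ correspond to the generators $\Theta_a$ of \cite{P2} and \cite{ZS2}.

\begin{lemma}\label{mu}
There is a graded Lie superalgebra homomorphism $\mu:\fg^\natural\to D$ such that $[\mu(a),y]=[a,y]$ for all $a\in\fg^\natural$ and $y\in\fb$.
\end{lemma}

\begin{proof}
Let $S\subset D$ be the span of the elements $f^{-1}(z_1z_2+(-1)^{|z_1||z_2|}z_2z_1)$ with $z_1,z_2\in V$. It centralizes $h$ and $f$, and for $z\in V$ we have
\[
[f^{-1}z_1z_2,z]=\langle z_2,z\rangle z_1+(-1)^{|z_2||z|}\langle z_1,z\rangle z_2 .
\]
Thus $S$ is closed under the bracket, and its action on $V$ is the standard isomorphism $S^2V\cong\mathfrak{osp}(V)$, valid in every characteristic other than $2$. Since $\fg^\natural$ preserves $\langle\cdot,\cdot\rangle$, we can define $\mu(a)$ to be the unique element of $S$ acting on $V$ as $\ad a$.
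\end{proof}

\section{The minimal realization of a basic Lie superalgebra}\label{realization}
In this section we extend the inclusion $\fb\subset D$ to a homomorphism $\fg\to D$.

\subsection{Equivariant linear maps}
By Lemma \ref{mu}, the map $\mu$ and the inclusion of $\fb$ together form a Lie superalgebra homomorphism $\fg(\leqslant0)\to D$.

\begin{defn}
A \emph{lift} is a graded linear map $\rho:\fg\to D$ which extends this homomorphism and satisfies $[y,\rho(x)]=\rho([y,x])$ for all $y\in\fb$ and $x\in\fg$.
\end{defn}

\begin{lemma}\label{lift}
A lift exists.
\end{lemma}

\begin{proof}
Let $\{a_i\}$ be a homogeneous basis of $\fg^\natural$. The elements $a_i-\mu(a_i)\in U$ centralize $D$, so $N=\sum_iD(a_i-\mu(a_i))$ is a $D$-subbimodule of $U$. The PBW theorem gives $D\cap N=0$. Since $D\otimes D^{\mathrm{op}}$ is semisimple, there is a map of ordinary bimodules $U\to D$ which is the identity on $D$ and zero on $N$. Its even component of degree $0$ has the same properties, and restricts to a lift on $\fg$.
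\end{proof}

\subsection{From a lift to a homomorphism}
The following proposition is the heart of the proof.

\begin{prop}\label{hom}
Any lift $\rho$ becomes a Lie superalgebra homomorphism after a suitable multiple of $f^{-1}$ is added to $\rho(e)$, its values on $\fg(\leqslant1)$ being unchanged.
\end{prop}

\begin{proof}
Put
\[
R(x,x')=[\rho(x),\rho(x')]-\rho([x,x']),\qquad K=\{y\in\fg\mid R(y,\fg)=0\}.
\]
Then $\fb\subset K$, and $R$ vanishes on $\fg(\leqslant0)\times\fg(\leqslant0)$. For $y\in K$, the Jacobi identities in $D$ and in $\fg$ give
\begin{equation}\label{jacobi}
[\rho(y),R(x,x')]=R([y,x],x')+(-1)^{|y||x|}R(x,[y,x']).
\end{equation}
Taking $x\in K$ shows that $K$ is a subalgebra. Taking $y\in\fn$, and using Lemma \ref{D}(2) and the fact that $f^j$ has degree $-j\theta$, gives the following rule.
\begin{itemize}
\item[$(*)$] Let $x\in\fg_\gamma$ and $x'\in\fg_{\gamma'}$ satisfy $[\fn,x]\subset K$ and $R(x,[\fn,x'])=0$. If $\gamma+\gamma'\notin\bbz\theta$, then $R(x,x')=0$. If $\gamma+\gamma'=\theta$, then $R(x,x')\in\bbf f^{-1}$.
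\end{itemize}
Note that an element of $Q$ of odd level is not in $\bbz\theta$.

\smallskip
Step 1: $\fg(\leqslant0)\subset K$.
For $t\in\ft\cap\fg^\natural$, the derivation $\ad\mu(t)$ multiplies $D_\gamma$ by $\gamma(t)$, because it does so on the generating space $\fb$. As $\rho$ is graded, $t\in K$. Next let $a\in\fg_\gamma$ be a root vector of level $0$. By $(*)$ we get $R(a,\fg(1))=0$, the level being odd. A second application gives $R(a,e)=0$, since $\gamma+\theta\notin\bbz\theta$. Hence $a\in K$.

\smallskip
Step 2: the choice of $\rho(e)$.
By Step 1, rule $(*)$ applies to any two root vectors $w,w'\in\fg(1)$. It yields
\begin{equation}\label{ww}
R(w,w')\in\bbf f^{-1},\qquad\text{and}\qquad R(w,w')=0\ \text{ if }[w,w']=0.
\end{equation}
Fix root vectors $u,u'\in\fg(1)$, possibly proportional, with $[u,u']=e$. Replace $\rho(e)$ by $[\rho(u),\rho(u')]$. This adds a multiple of $f^{-1}$. The new map is again a lift, because $f^{-1}$ has degree $\theta$ and centralizes $\fn$, while $[\fn,\fg]\subset\fg(\leqslant1)$. So Step 1 and \eqref{ww} still hold, and now also $R(u,u')=0$.

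\smallskip
Step 3: $R=0$.
A root vector $w\in\fg(1)$ with $[u,w]\neq0$ is a multiple of $u'$. Therefore $R(u,\fg(1))=0$. Rule $(*)$ then gives $R(u,e)=0$, the level being $3$. Thus $u\in K$, and likewise $u'\in K$. It follows that $e=[u,u']\in K$.

It remains to treat $R(w,w')$ for $w,w'\in\fg(1)$. By \eqref{jacobi} with $y=e$, this multiple of $f^{-1}$ commutes with $\rho(e)$. But $f^{-1}$ does not commute with $\rho(e)$, since $[\rho(e),f]=h\neq0$. Hence $R(w,w')=0$.
\end{proof}

\section{Modular representations of minimal dimension}\label{small}
In this section we determine the $p$-character of the realization and deduce Theorem \ref{main}. Fix a lift $\rho$ which is a homomorphism, and extend it to a surjective algebra homomorphism $U(\fg)\to D$.

\subsection{The $p$-character}
This is the only place in the construction where the prime field matters.

\begin{prop}\label{pchar}
If $\bbf=\bbf_p$, then $\rho$ factors through $U_\chi(\fg)$.
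\end{prop}

\begin{proof}
For even $x$, the element $\xi(x)=\rho(x)^p-\rho(x^{[p]})$ centralizes $\fb$, so it is a scalar. Clearly $\xi(f)=1$. If $x\in\fg_\gamma$ with $\gamma\ne\pm\theta$, then $\xi(x)$ has degree $p\gamma\neq0$ in $\Gamma$, so $\xi(x)=0$. We must show that $\xi$ also vanishes on $\ft$ and on $e$. For this it suffices to find, in some $D$-module, a $\ft$-eigenvector and a nonzero vector killed by $\rho(e)$.

\smallskip
Step 1: a graded module.
Choose an additive map $\varphi:Q\to\mathbb R$ with kernel $Q\cap\mathbb Q\theta$. It descends to $\Gamma$. It takes distinct values on the roots of level $-1$, and opposite values on matched roots. The root vectors of $V$ with $\varphi>0$ span an abelian subalgebra $V^+$. Let
\[
M=D/(Dh+DV^+),
\]
and let $v\in M$ be the image of $1$. By the PBW theorem, the $\Gamma$-graded module $M$ has a basis of vectors $f^jZv$. Here $0\leqslant j<p$, and $Z$ is an ordered monomial in the root vectors of $V$ with $\varphi\leqslant0$, with exponents less than $p$ for even vectors and less than $2$ for odd ones. In particular, $M$ vanishes in all degrees with $\varphi>0$.

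Among the roots of level $-1$ with $\varphi\leqslant0$, let $\gamma$ have the largest value of $\varphi$, and take $0\ne z\in\fg_\gamma$. If $\varphi(\gamma)=0$, then $\gamma=-\theta/2$ and $z$ is odd. Whether or not this happens, the only basis vectors with $\varphi\geqslant\varphi(\gamma)$ are the $f^jv$ and the $f^jzv$. Their degrees are distinct, so
\[
M_0=\bbf_p\,v,\qquad M_{\gamma+\theta}=\bbf_p\,f^{-1}zv .
\]

\smallskip
Step 2: the two vectors.
Let $t\in\ft$ satisfy $t^{[p]}=t$. Then $\rho(t)v=\lambda v$ with $\lambda\in\bbf_p$, whence $\xi(t)=\lambda^p-\lambda=0$.

Put $u=[e,z]\in\fg_{\gamma+\theta}$, and choose $u'\in\fg_{-\gamma}$ with $[u,u']=e$. We have $\rho(u)v=cf^{-1}zv$ for some $c\in\bbf_p$. Since $[\rho(u),f]=-z$,
\[
\rho(u)f^jv=(c-j)f^{j-1}zv .
\]
Choose an integer $j$ representing $c$. Then $\rho(u)$ kills $f^jv$. So does $\rho(u')$: either $\varphi(-\gamma)>0$, or $\gamma=-\theta/2$ and $u'$ is a multiple of $u$. Hence $\rho(e)f^jv=0$, and the scalar $\xi(e)=\rho(e)^p$ is zero.
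\end{proof}

\subsection{The proof of Theorem \ref{main}(1)}
Here $\bbf=\bbf_p$. Lemma \ref{lift} and Propositions \ref{hom} and \ref{pchar} give a surjective homomorphism of superalgebras
\[
U_\chi(\fg_\bbk)\longrightarrow D\otimes_\bbf\bbk\cong\Mat_{p^{d_0/2}}(\bbk)\otimes\Cl_{d_1}.
\]
The pullback of an irreducible module is irreducible, and it has dimension $p^{d_0/2}2^{\lceil d_1/2\rceil}$. \qed

\begin{rem}\label{so3}
One might call $e$ minimal whenever it is a long root vector of a simple factor of $\fg_{\bar0}$. Inspection of the root systems shows that this adds only the factor $\mathfrak{so}(3)$ of $\mathfrak{osp}(3|2n)$ to the cases in \S\ref{minimal}. Theorem \ref{main}(1) holds there too. Indeed, in that case $\fg=\fg(-2)\oplus\fg(0)\oplus\fg(2)$, the space $\fg(-2)$ has dimension $(1|2n)$, and $(d_0,d_1)=(2,4n)$. The $U_\chi(\fg_\bbk)$-module induced from the trivial module of $\fg(0)\oplus\fg(2)$ has dimension $2^{2n}p$, and it is irreducible by the bound \eqref{bound}.
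\end{rem}

\subsection{The proof of Theorem \ref{main}(2)}
Let $\fg=D(2,1;\alpha)$ over $\bbk$. We recall its structure from \cite[\S4.2]{M}. The even part is the sum of three copies of $\mathfrak{sl}_2$, with standard Cartan elements $h_1,h_2,h_3$. The odd part has a basis of vectors $x_{abc}$ of weight $(a,b,c)\in\{\pm1\}^3$, and
\begin{equation}\label{coroot}
[x_{abc},x_{-a,-b,-c}]\in\bbk^\times\,(a\sigma_1h_1+b\sigma_2h_2+c\sigma_3h_3),
\end{equation}
where $(\sigma_1,\sigma_2,\sigma_3)$ is a permutation of $(1+\alpha,-1,-\alpha)$. Number the copies so that $h=h_1$. Then $s=0$, $r=4$, and \eqref{bound} equals $4p$. Suppose that $L$ is a $U_\chi(\fg)$-module of dimension $4p$. We show that $\alpha\in\bbf_p$.

By Lemma \ref{D}, $D\cong\Mat_{4p}(\bbk)$ acts as the full endomorphism algebra of $L$. So $a-\mu(a)$ acts by a scalar for each $a\in\fg^\natural$. These scalars vanish on commutators, and $\fg^\natural=\mathfrak{sl}_2\oplus\mathfrak{sl}_2=\mathfrak{so}(V)$ is perfect. Thus $\fg^\natural$ acts through $\mu$, and $L$ is a sum of $p$ copies of the spin module. The weights of $(h_2,h_3)$ on $L$ are therefore $(\pm1,0)$ and $(0,\pm1)$.

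Since $e^p=0$ and $h_1^p=h_1$ on $L$, there is a nonzero vector $v$ of weight $(1,0)$ with $ev=0$ and $h_1v=\lambda v$, where $\lambda\in\bbf_p$. The weight $(2,-1)$ does not occur, so $x_{++-}v=x_{-+-}v=0$. Put $v'=x_{+-+}v$, a vector of weight $(0,1)$.

If $v'=0$, then $x_{+-+}$ and $x_{-+-}$ both kill $v$, and \eqref{coroot} gives $\sigma_1\lambda=\sigma_2$.

Suppose that $v'\ne0$. We have $x_{++-}v'=[x_{++-},x_{+-+}]v\in\bbk\,ev=0$. Also $x_{--+}v'=0$, because the weight $(-1,2)$ does not occur. Now \eqref{coroot} gives $\sigma_1(\lambda+1)=\sigma_3$.

Since $\sigma_1+\sigma_2+\sigma_3=0$, in either case all the ratios $\sigma_i/\sigma_j$ lie in $\bbf_p$. Hence $\alpha\in\bbf_p$. \qed

\section{Minimal $W$-superalgebras over the complex numbers}\label{complex}
In this section $\bbf=\bbc$, the parameter of $D(2,1;\alpha)$ is unrestricted, and $D$ denotes the $Q$-graded algebra $U(\fb)[f^{-1}]$.

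\subsection{The realization over $\bbc$}
Lemma \ref{mu} and Proposition \ref{hom} hold with the same proofs, provided that the centralizer of $\fn$ in $D$ is $\bbc[f^{\pm1}]$. We check this, and then construct a lift.

Put $E=U(\fn)[f^{-1}]$, so that $D=\bigoplus_iEh^i$. For $y\in E$ and a polynomial $P$ we have
\[
[f,yP(h)]=yf\,\bigl(P(h)-P(h-2)\bigr).
\]
Hence $\ad f$ is surjective on $D$, with kernel $E$. Symmetrization identifies $E$ with $\bbc[f^{\pm1}]\otimes S(V)$. It turns $\ad z$, for $z\in V$, into $f\partial_z$, where $\partial_z$ is the derivation with $\partial_z(z')=\langle z,z'\rangle$. So the centralizer of $\fn$ is $\bbc[f^{\pm1}]$.

Moreover, every $1$-cocycle $c:\fn\to D$ has the form $y\mapsto[y,d]$. Indeed, by the surjectivity of $\ad f$ we may assume that $c(f)=0$. The cocycle identity then says that $c(V)\subset E$ and that $c|_V$ is a closed polynomial one-form. It is exact by the Poincar\'e lemma.

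Now define $\rho$ on $\fg(1)$ and then on $\fg(2)$. For a root vector $x$, the map $y\mapsto\rho([y,x])$ is already defined on $\fn$ and is a cocycle. Write it as $y\mapsto[y,\rho(x)]$, with $\rho(x)$ of the same degree and parity as $x$. Equivariance under $h$ follows from the grading, so this is a lift. By Proposition \ref{hom}, we obtain an algebra homomorphism $\rho:U(\fg)\to D$ which is the identity on $\fb$.

\subsection{The proof of Theorem \ref{mainC}}
Let $\fl\subset V$ be a maximal isotropic subsuperspace. Then $\fl^\perp=\fl$ if $r$ is even. If $r$ is odd, then $\fl^\perp=\fl\oplus\bbc z_0$ with $z_0$ odd and $\langle z_0,z_0\rangle=1$. Put $\fm=\bbc f\oplus\fl$ and $\fm'=\bbc f\oplus\fl^\perp$. Let $I\subset U(\fg)$ and $J\subset D$ be the left ideals generated by $f-1$ and $\fl$. The algebras in the theorem are
\[
U(\fg,e)=(U(\fg)/I)^{\ad\fm},\qquad W'_\chi=(U(\fg)/I)^{\ad\fm'},
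\]
with multiplication induced from $U(\fg)$. The map $\rho$ induces algebra homomorphisms from them to $(D/J)^{\ad\fm}$ and $(D/J)^{\ad\fm'}$, respectively.

The space $D/J$ has a basis of monomials $Zh^i$, where $Z$ is an ordered monomial in vectors dual to a basis of $\fl$ and, for odd $r$, in $z_0$. On this space $\ad f$ acts by $P(h)\mapsto P(h+2)-P(h)$. On its kernel, $\ad\fl$ acts by the partial derivatives in the dual vectors. Consequently $(D/J)^{\ad\fm}$ is $\bbc$ for even $r$, and is the Clifford superalgebra $\bbc\oplus\bbc z_0$ for odd $r$. In the latter case $U(\fg,e)$ contains $z_0$ and so maps onto it. This gives the required $U(\fg,e)$-modules. Finally, $[z_0,z_0]\equiv1\pmod J$ when $r$ is odd, so $(D/J)^{\ad\fm'}=\bbc$ for every $r$. Thus $W'_\chi$ has a one-dimensional module. \qed

\end{document}
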